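# The BLP dissipative structures of finite mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all regular solutions of the Boiti–Leon–Pempinelli (BLP) equations that exist for all $t\ge0$ and have finite mass. They correspond one-to-one to pairs consisting of the initial value of the field $a$ and the limiting distribution of the field $b$ over the rays $x=2kt$. Neither smallness nor a sign condition is required. Every such solution is dissipative: $b$ decays, and $a$ approaches the Burgers solution with the same initial value outside the shock layers of the latter. We find the sharp rates and show that the two fields cannot both be localized unless $b=0$. The main tool is a Gaussian estimate, uniform in time, for the heat kernel under a continuous Darboux dressing.

## 1. INTRODUCTION

The BLP equations [1] are an integrable system in two spatial dimensions which contains the Burgers equation as a reduction. Their Hamiltonian structure was studied in [2], and the Cauchy problem was approached by inverse scattering in [3]. Yurov [4] dressed Burgers solutions by a Laplace transformation and introduced the **BLP dissipative structures**, that is, solutions which return to the Burgers equation as $t\to\infty$. His explicit example has a pole on the line $x=0$, and the general convergence is argued without estimates. Later, Nabelek and Zakharov [5] applied $\bar\partial$-dressing to a closely related system, subject to the invertibility of an integral operator. Maltseva and Popovych [6] found large families of exact solutions by means of differential constraints, Lie reductions and the transformations of [4].

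As far as we know, it has remained open which Burgers flows admit a globally regular dressing, how many dressings they admit, and how fast these dissipate. The difficulty is that one BLP equation is parabolic forward in time and the other backward.

We answer the three questions for regular solutions whose field $b$ has finite **mass**, meaning that its $L^1$ norm stays bounded. The free data are the initial value of $a$ and a signed measure that records how the mass is finally distributed over velocities. Each choice of data gives exactly one global solution, the dependence is Lipschitz, and there are no other solutions in this class.

Several ingredients are known. The dependence on $y$ is a squared eigenfunction flow [7], the infinitesimal form of the binary Darboux transformation [8]. Initial–terminal problems for a pair of adjoint heat equations occur in the (1+1)-dimensional weak noise theory [9]. Section 4 adapts the Martin–Widder representation of solutions of parabolic equations [10, 11]. The new step is to combine the Darboux flow with the Karlin–McGregor inequality [12]. This gives an a priori bound for data of any size.

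Section 2 fixes the class of solutions and data. Section 3 contains the a priori bound, and Section 4 the Jost solutions. The classification is proved in Section 5 and the asymptotics in Section 6.

## 2. THE BLP EQUATIONS

We take the equations in the form
$$
a_t+2aa_x+(2p-a)_{xx}=0,\qquad b_t+(b_x+2ab)_x=0,\qquad p=\int_{-\infty}^y b\,dy'. \tag{1}
$$
For $b=0$ they become the Burgers equation $a_t+2aa_x-a_{xx}=0$, with $y$ as a parameter.

A **regular solution** is a pair of real Borel functions $a,b$ on $\mathbb R^2\times[0,\infty)$ which, for each $y$, are smooth in $(x,t)$ and satisfy (1). We also require, for all $j\ge0$ and $T<\infty$, that $\partial_x^ja$ be bounded on $\mathbb R^2\times[0,T]$ and that $\sup_{x,\,t\le T}|\partial_x^jb|$ be a finite, integrable function of $y$. The solution has **finite mass** if
$$
m(y)=\sup_{t\ge0}\int|b|\,dx<\infty\ \text{ for each } y,\qquad M=\int m(y)\,dy<\infty .
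$$

Write $a_0=a|_{t=0}$ and $A=\sup|a_0|$, and set
$$
u_0(x,y)=\exp\Big(-\int_0^xa_0\,dx'\Big),\qquad Z(k,y)=\int e^{kx}u_0\,dx,\qquad I_y=\{k:\ Z(k,y)<\infty\}.
$$
The set $I_y$ is an interval, possibly empty, contained in $(-A,A)$.

We call $(a_0,\rho)$ **admissible data** if:

- $a_0$ is Borel, smooth in $x$, and bounded on $\mathbb R^2$ together with each of its $x$-derivatives;
- $\rho=(\rho_y)$ is a Borel family of finite signed measures, $\rho_y$ is concentrated on $I_y$, and $\int\|\rho_y\|\,dy<\infty$, where $\|\rho_y\|$ is the total variation.

Let $\Gamma_0(x,t;x',t')$ be the fundamental solution of $F_t=F_{xx}$. The Burgers solution with initial value $a_0$ is
$$
a_B=-F_x/F,\qquad F=\int\Gamma_0(x,t;x',0)\,u_0(x',y)\,dx' .
$$

Put $V=2p_x$. The first equation of (1) says that the form $-a\,dx+(a^2-a_x+V)\,dt$ is closed. We write it as $d\ln u$, with $u|_{t=0}=u_0$, and put $v=b/u$. Then (1) is equivalent to
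$$
u_t=u_{xx}+Vu,\qquad -v_t=v_{xx}+Vv,\qquad V=2\int_{-\infty}^y(uv)_x\,dy', \tag{2}
$$
with $a=-u_x/u$ and $b=uv$. Up to the sign of $v$, these are the variables of [4, Remark 2]. For a regular solution, $u$, $v$ and their $x$-derivatives have *exponential growth*: they are $O(e^{C|x|})$ on each finite time interval.

**Remark 1.** If $a_0(\cdot,y)$ has limits $a_\pm$ as $x\to\pm\infty$, then $\{k:a_-<k<a_+\}\subset I_y\subset\{k:a_-\le k\le a_+\}$. Thus rarefaction data admit infinitely many $\rho_y$, while shock data admit only $\rho_y=0$.

**Remark 2.** The only $y$-derivative in (1) is $p_y=b$, so Borel dependence on $y$ is the natural assumption. Continuity in $y$ is discussed in Remark 4.

## 3. THE DRESSING LAW FOR THE HEAT KERNEL

Let $V,V_x,V_{xx}$ be bounded and continuous on finite time strips. Let $\Gamma(x,t;x',t')$, $t>t'$, be the fundamental solution of $u_t=u_{xx}+Vu$. We use three classical facts.

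**(G1)** By the Feynman–Kac formula, $\Gamma/\Gamma_0$ is the mean of $\exp\int V$ over a Brownian bridge. Hence $\Gamma>0$, and $\Gamma$ is continuous under bounded pointwise convergence of $V$. Moreover $|\ln(\Gamma/\tilde\Gamma)|\le(t-t')\sup|V-\tilde V|$.

**(G2)** $\Gamma$ solves the adjoint equation in $(x',t')$, and its derivatives of order at most two in $x$ or in $x'$ obey Gaussian bounds. The solutions of exponential growth of the two linear equations in (2) are characterized by the reproducing identities [13]
$$
u(x,t)=\int\Gamma(x,t;\xi',t')u(\xi',t')\,d\xi',\qquad v(x',t')=\int v(\xi,t)\Gamma(\xi,t;x',t')\,d\xi .
$$

**(G3)** With the times $t,t'$ suppressed, the Karlin–McGregor inequality [12] holds:
$$
\Gamma(x;\xi')\,\Gamma(\xi;x')\le\Gamma(x;x')\,\Gamma(\xi;\xi')\qquad\text{if }(x-\xi)(x'-\xi')\ge0 .
$$
Indeed, it holds for $\Gamma_0$ and is preserved by positive multipliers and by composition of kernels. It passes to $\Gamma$ on replacing $\int V$ in (G1) by Riemann sums.

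**Lemma 1.** *Let $u>0$ and $v$ solve (2) for $y\le Y$, $0\le t\le T$, and have exponential growth together with two $x$-derivatives. Suppose that $\sup_{x,t}|\partial_x^jb|$, $j\le3$, are integrable in $y$ and that $\int_{-\infty}^Y\sup_t\int|b|\,dx\,dy\le M$. Then*
$$
\ln\frac{\Gamma}{\Gamma_0}=\int_{-\infty}^y\Phi\,dy',\qquad 
\Phi=\iint v(\xi,t)\,\Gamma(\xi;\xi')\,u(\xi',t')\,R\,d\xi\,d\xi', \tag{3}
$$
*where*
$$
R=\big(\mathbf 1_{\xi>x,\ \xi'>x'}-\mathbf 1_{\xi<x,\ \xi'<x'}\big)\frac{\Gamma(x;\xi')\,\Gamma(\xi;x')}{\Gamma(x;x')\,\Gamma(\xi;\xi')},\qquad |R|\le1 .
$$
*Moreover $|\Phi|\le\int|b(\xi,y,t)|\,d\xi$, and therefore*
$$
\kappa^{-1}\Gamma_0\le\Gamma\le\kappa\,\Gamma_0,\qquad \kappa=e^M. \tag{4}
$$

*Proof.* By (G1), $\ln\Gamma$ is absolutely continuous in $y$ and tends to $\ln\Gamma_0$ as $y\to-\infty$. Put $\psi(z,s)=\Gamma(z,s;x',t')$ and $\psi^*(z,s)=\Gamma(x,t;z,s)$. Duhamel's formula gives, for almost every $y$,
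$$
\Gamma_y=2\int_{t'}^t\!\int\psi^*\psi\,b_z\,dz\,ds .
$$
Define
$$
\Omega(z,s)=\int_{-\infty}^zv\psi\,d\xi,\qquad J(s)=\int\psi^*u\,\Omega\,dz .
$$
By (2), $\Omega_s=v\psi_z-v_z\psi$ and $(\psi^*u)_s=(\psi^*u_z-\psi_z^*u)_z$. We may integrate by parts because of (G2), and obtain
$$
J'(s)=\int\big[uv\,(\psi^*\psi)_z-\psi^*\psi\,(uv)_z\big]dz=-2\int\psi^*\psi\,b_z\,dz .
$$
Thus $\Gamma_y=J(t'+0)-J(t-0)$. As $s\downarrow t'$, $\Omega$ tends boundedly to $v(x',t')\mathbf 1_{z>x'}$ for $z\ne x'$. As $s\uparrow t$, $\psi^*$ tends to $\delta(z-x)$. Hence
$$
\Gamma_y=v(x',t')\int_{x'}^\infty\Gamma(x;\xi')u(\xi',t')\,d\xi'-u(x,t)\int_{-\infty}^xv(\xi,t)\Gamma(\xi;x')\,d\xi .
$$
Insert the reproducing identities for $v(x',t')$ and $u(x,t)$. Almost everywhere,
$$
\mathbf 1_{\xi'>x'}-\mathbf 1_{\xi<x}=\mathbf 1_{\xi>x,\ \xi'>x'}-\mathbf 1_{\xi<x,\ \xi'<x'},
$$
which gives (3). The two quadrants are exactly the region where (G3) applies, so $|R|\le1$. Integrating in $\xi'$ then gives $|\Phi|\le\int|v|u\,d\xi$. ∎

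**Remark 3.** The constant in (4) does not depend on $T$. The potential will in general decay only like $1/t$, so (G1) alone gives no such bound.

## 4. JOST SOLUTIONS

In this section $y$ is fixed and omitted, and (4) is assumed for all $0\le t'<t$. Put
$$
e_k=e^{kx-k^2t},\qquad K(z,s;x,t)=\frac{\Gamma(z,s;x,t)}{\Gamma(z,s;0,0)} .
$$

**Lemma 2.** *As $s\to\infty$ and $z/2s\to k$, $K$ converges locally uniformly to a solution $\varphi_k$ of the adjoint equation, and $\kappa^{-2}\le\varphi_k/e_k\le\kappa^2$. Every solution $\varphi$ of that equation with $0\le\varphi\le Ce_k$ is a multiple of $\varphi_k$.*

*Proof.* By (4), $K$ lies within a factor $\kappa^{\pm2}$ of
$$
\sqrt{\frac s{s-t}}\,\exp\Big(\frac{2zx-x^2}{4(s-t)}-\frac{z^2t}{4s(s-t)}\Big). \tag{5}
$$
This expression tends to $e_k$. For $s\ge2t$ it is at most $\sqrt2\,e^{|z||x|/s}$. By the reproducing identity, the functions $K$ are locally equicontinuous in $(x,t)$, and every subsequential limit is a solution. Each limit equals 1 at $(0,0)$ and obeys the stated bounds. It remains to prove uniqueness.

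Let $w$ be a solution with $0\le w\le Ce_k$, and let $r>t$. By (G2) and (4), $(w/e_k)(x,t)$ lies within a factor $\kappa^{\pm1}$ of the mean of $(w/e_k)(\cdot,r)$ under the normal law with centre $x+2k(r-t)$ and variance $2(r-t)$. For two fixed points $(x,t)$, the total variation distance between these laws tends to zero as $r\to\infty$. Hence
$$
\sup(w/e_k)\le\kappa^2\inf(w/e_k).
$$
Let $\varphi_k$ be any one of the limits. Take $w=\varphi-\lambda\varphi_k$ with $\lambda=\inf(\varphi/\varphi_k)$. Then $\inf(w/e_k)=0$, so $w=0$. ∎

Since the limit in Lemma 2 is a joint one, $\varphi_k$ is continuous in $k$, and $K(2ks,s;x,t)\to\varphi_k(x,t)$ locally uniformly in $k$.

For $k\in I$ define
$$
n_k=\int\varphi_k(x,0)u_0\,dx,\qquad q_k=\frac{u\varphi_k}{n_k},\qquad f_k=\frac{e^{kx}u_0}{Z(k)},\qquad q_k^0=\frac{Fe_k}{Z(k)} .
$$
By (G2), $q_k(\cdot,t)$ is a probability density. Completing the square shows that $q^0_k(\cdot,t)$ is the convolution of the probability density $f_k$ with the normal law of mean $2kt$ and variance $2t$. From (4) and Lemma 2,
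$$
q_k\le\kappa^5q_k^0,\qquad q_k^0\le(4\pi t)^{-1/2}. \tag{6}
$$
In particular, under $q_k$ the variable $x/2t$ tends to $k$ in probability.

**Lemma 3.** *Let $v$ be a solution of the adjoint equation of exponential growth, with $m=\sup_t\int u|v|\,dx<\infty$. Then there is a unique finite signed measure $\rho$ on $I$ such that*
$$
uv=\int q_k\,\rho(dk). \tag{7}
$$
*It satisfies $\|\rho\|=m$ and, for every bounded continuous $g$,*
$$
\lim_{t\to\infty}\int g(x/2t)\,uv\,dx=\int g\,d\rho . \tag{8}
$$

*Proof.* Put $\mu_s(dk)=v(2ks,s)\,\Gamma(2ks,s;0,0)\,2s\,dk$. By (G2),
$$
v(x,t)=\int K(2ks,s;x,t)\,\mu_s(dk),\qquad \int W_s\,d|\mu_s|=\int u|v|\,(z,s)\,dz\le m,
$$
where $W_s(k)=\int K(2ks,s;x,0)u_0(x)\,dx$. For $s\ge1$, (5) gives
$$
W_s(k)\ge\kappa^{-2}\int e^{kx-A|x|-x^2/4}\,dx\ge c\,e^{k^2/2}.
$$
So $\int e^{k^2/2}d|\mu_s|$ is bounded, and $\mu_s$ converges weakly to a measure $\mu$ along some sequence $s\to\infty$. Since $K(2ks,s;x,t)\le Ce^{2|k||x|}$ for $s\ge 2t$, we may pass to the limit and get $v=\int\varphi_k\,\mu(dk)$.

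Next, cut off the inequality $\int W_s\,d|\mu_s|\le m$ to bounded sets of $k$ and $x$. Use the lower semicontinuity of total variation, and then remove the cut-off. This gives $\int n_k\,d|\mu|\le m$, where $n_k=\infty$ for $k\notin I$. Thus $\rho=n_k\mu$ is concentrated on $I$, satisfies (7), and has $\|\rho\|\le m$.

The reverse inequality follows from (7). Dominated convergence gives (8), and (8) determines $\rho$. ∎

## 5. THE DRESSING PROCEDURE

**Theorem 1.** *For every regular solution of (1) of finite mass and every $y$, there is a measure $\rho_y$ with $\|\rho_y\|=m(y)$ such that*
$$
\lim_{t\to\infty}\int g(x/2t)\,b(x,y,t)\,dx=\int g\,d\rho_y
$$
*for all bounded continuous $g$. The map $(a,b)\mapsto(a_0,\rho)$ is a bijection from these solutions onto the admissible data.*

*For two such solutions of mass at most $M$, put $\eta=\sup_{x,y}|\int_0^x(a_0-\tilde a_0)\,dx'|$. Then*
$$
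\sup_t\|b-\tilde b\|_{L^1(\mathbb R^2)}+\sup_{x_1,x_2,y,t}\Big|\int_{x_1}^{x_2}(a-\tilde a)\,dx\Big|\le C(M)\Big(\eta+\int\|\rho_y-\tilde\rho_y\|\,dy\Big). \tag{9}
$$

*Proof.* **Step 1: the data of a solution.** Lemma 1 gives (4) for all times, and Lemma 3 then gives $\rho_y$. By (8), the family $\rho_y$ is Borel in $y$. So the data are admissible, and $b=\int q_k\,\rho_y(dk)$.

**Step 2: stability and uniqueness.** We may assume $\eta<\infty$, so that the two solutions have the same $I_y$. Put $D(y)=\sup|\ln(\Gamma/\tilde\Gamma)|$, the supremum being over all the other variables. By Lemma 1, $D$ is continuous and at most $2M$. The logarithms of the ratios
$$
u/\tilde u,\qquad \varphi_k/\tilde\varphi_k,\qquad n_k/\tilde n_k,\qquad R/\tilde R\ \ (\text{where }R\neq0)
$$
are bounded in absolute value by $D+\eta$, $2D$, $2D+\eta$ and $4D$, respectively.

By (3) and (7), $\Phi=\int\rho_y(dk)\iint\pi_kR\,d\xi\,d\xi'$, where
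$$
\pi_k=\varphi_k(\xi,t)\,\Gamma(\xi;\xi')\,u(\xi',t')/n_k
$$
is a probability density. We use $|R|,|\tilde R|\le1$ and the inequality $|X-Y|\le(X+Y)|\ln(X/Y)|$ for $X,Y>0$. They give
$$
|\Phi-\tilde\Phi|\le m(y)(20D+4\eta)+\|\rho_y-\tilde\rho_y\| .
$$
By (3) and Gronwall's inequality,
$$
D\le e^{20M}\Big(4M\eta+\int\|\rho_y-\tilde\rho_y\|\,dy\Big).
$$
In the same way $\int|q_k-\tilde q_k|\,dx\le10D+4\eta$. Since $a-\tilde a=-\partial_x\ln(u/\tilde u)$, this proves (9). Equal data give $D\equiv0$, and hence equal solutions for every $y$.

**Step 3: a problem on a finite time interval.** Let admissible data be given, and put $M=\int\|\rho_y\|\,dy$. Below, $C$ depends only on $M$, the order of differentiation and the bounds for the $x$-derivatives of $a_0$.

For $k\in I_y$ we have $|k|<A$, $Z\ge1/A$ and $f_k'=(k-a_0)f_k$. Hence $f_k\le\frac12\int|f_k'|\,dx\le A$, and all derivatives of $f_k$ are bounded uniformly in $k$ and $y$.

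Fix $T$ and $n\ge2$. Let $X_n$ be the Banach space of functions on $\mathbb R\times[0,T]$ with bounded continuous $x$-derivatives up to order $n$. For $V\in X_n$ and $k\in I_y$, solve
$$
\begin{aligned}
U_t&=U_{xx}-2kU_x+VU,& U|_{t=0}&=f_k,\\
-\chi_t&=\chi_{xx}+2k\chi_x+V\chi,& \chi|_{t=T}&=\Big(\int U(x,T)\,dx\Big)^{-1}.
\end{aligned} \tag{10}
$$
Then $U=ue_k/Z$, where $u$ is the solution with potential $V$ and initial value $u_0$. The function $\chi e_k$ solves the adjoint equation, and $\int U\chi\,dx=1$ at all times. We look for a family $V^y\in X_n$ with
$$
V^y=2\int_{-\infty}^y\partial_xb_{y'}[V^{y'}]\,dy',\qquad b_y[V]=\int U\chi\,\rho_y(dk). \tag{11}
$$

Duhamel's formula gives the following estimate in the supremum norm over $x$. If $g$ is a bounded solution of $g_t=g_{xx}+cg_x+G$ with constant $c$, then
$$
\|g_x(t)\|\le\min\big\{\delta^{-1/2}\|g(t-\delta)\|,\ \|g_x(t-\delta)\|\big\}+2\delta^{1/2}\sup_{[t-\delta,t]}\|G\| . \tag{12}
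$$
Thus $U,\chi\in X_{n+1}$, and they are Lipschitz functions of $V$ on bounded subsets of $X_n$, uniformly in $k,y$. For the terminal value of $\chi$ this follows from (G1).

So $V\mapsto\partial_xb_y[V]$ maps $X_n$ into itself. On bounded sets, its size and Lipschitz constant are proportional to $\|\rho_y\|$. Picard iteration, with the integrals taken pointwise, solves (11) uniquely for $y$ near $-\infty$; all the iterates are Borel in $y$. The solution continues to all $y$ provided its $X_n$ norm stays bounded.

**Step 4: bounds independent of $T$.** A solution of (11) gives a solution of (2), with $v=\int(\chi e_k/Z)\,\rho_y(dk)$ and $\int|b|\,dx\le\|\rho_y\|$. Lemma 1 therefore gives (4). Put $\sigma=(1+t)^{1/2}$. Then
$$
0<U\le\kappa q_k^0\le C\sigma^{-1},\qquad\kappa^{-2}\le\chi\le\kappa^2 .
$$

Let $\nu_j(y)=\sup_{x,t}\sigma^{2+j}|\partial_x^jV^y|$, which is finite for $j\le n$. Suppose inductively that
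$$
|\partial_x^iU|\le C\sigma^{-1-i},\quad|\partial_x^i\chi|\le C\sigma^{-i}\quad(i\le j),\qquad\nu_i\le C\quad(i<j). \tag{13}
$$
Apply (12) to $\partial_x^jU$, with $\delta=t$ if $t\le1$ and $\delta=t/2$ otherwise. Apply it in reversed time to $\partial_x^j\chi$, with $\delta=\min(1+t,\,T-t)$; here $\partial_x^{j+1}\chi=0$ at $t=T$. On each of these time windows $\sigma$ varies by a bounded factor. We obtain
$$
|\partial_x^{j+1}U|\le C(1+\nu_j)\sigma^{-2-j},\qquad|\partial_x^{j+1}\chi|\le C(1+\nu_j)\sigma^{-1-j}.
$$
Substitution in (11) gives the *linear* inequality
$$
\nu_j(y)\le C\int_{-\infty}^y\|\rho_{y'}\|\,\big(1+\nu_j(y')\big)\,dy' .
$$
Hence $\nu_j\le C$, which closes the induction.

So (11) has a solution $V_T$ for all $y$. By uniqueness it does not depend on $n$. It satisfies (13) for every $j$, and
$$
|\partial_x^jb|\le C\|\rho_y\|(1+t)^{-(j+1)/2}. \tag{14}
$$

**Step 5: the limit $T\to\infty$.** By (10), (11), (13) and (14), $V_T$ and its $x$-derivatives are bounded and equicontinuous in $(x,y,t)$. Along a subsequence they converge locally uniformly to some $V$ and its derivatives. By (G1), for each $y$ the kernels converge to the kernel $\Gamma$ of $V$, which therefore satisfies (4). Also $U_T\to ue_k/Z$, where $u=\int\Gamma u_0\,dx'$.

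Fix $y$ and $k\in I_y$. The functions $\chi_T$ and their $x$-derivatives are locally precompact. For any limit $\chi$, the function $\chi e_k$ solves the adjoint equation, and
$$
\kappa^{-2}\le\chi\le\kappa^2,\qquad\int f_k\,\chi(x,0)\,dx=1 .
$$
Lemma 2 forces $\chi e_k=Z\varphi_k/n_k$. Thus no further subsequence is needed, and $U_T\chi_T\to q_k$ together with all $x$-derivatives.

By dominated convergence, $b=\int q_k\,\rho_y(dk)$ satisfies (14), and $V=2\int_{-\infty}^yb_x\,dy'$. Therefore $a=-u_x/u$ and $b$ solve (1). Smoothness in $t$ follows from the equations.

It remains to bound $a$. If $W_s$ is a Brownian motion of variance $2s$, then
$$
u(x,t)=\mathbb E\Big[u_0(x+W_t)\exp\int_0^tV(x+W_s,t-s)\,ds\Big].
$$
We have $|\partial_x^ju_0|\le Cu_0$, and (14) gives $\int_0^\infty\|\partial_x^jV\|\,dt\le C$ for $j\ge1$. Differentiating under the expectation yields $|\partial_x^ju|\le Cu$, so
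$$
|\partial_x^ja|\le C\quad\text{on }\mathbb R^2\times[0,\infty). \tag{15}
$$
The solution is regular and has finite mass. By (8), its data are $(a_0,\rho)$. ∎

**Remark 4.** Let $a_0$ be continuous and $\rho_y=r(k,y)\,dk$, with $r$ continuous and compactly supported in an open set on which $Z$ is finite and continuous. By Lemma 1, $\ln\Gamma$ and hence $\ln\varphi_k$ are continuous in $y$, uniformly in the other variables. By Scheffé's lemma, $f_k$ is continuous in $y$ with values in $L^1$. So $u$, $n_k$, $q_k$ and $b$ are continuous in $y$. By interpolation with (14) and (15), so are the $x$-derivatives of $a$ and $b$. Then $p_y=b$ holds classically.

## 6. THE DISSIPATIVE STRUCTURES

By uniqueness, every regular solution of finite mass is one of those constructed in Steps 3–5. We now show that all of them are dissipative.

**Theorem 2.** *Every regular solution of finite mass satisfies (15) and*
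$$
|\partial_x^jb|\le Cm(y)(1+t)^{-(j+1)/2},\qquad|\partial_x^jp|\le C(1+t)^{-(j+1)/2}.
$$
*For all $x,x_1,x_2,y$ and $t>0$,*
$$
\Big|\int_{x_1}^{x_2}(a-a_B)\,dx\Big|\le2M,\qquad|a-a_B|\le C\Big(\frac1t-\partial_xa_B\Big)^{1/2}. \tag{16}
$$
*Moreover:*

1. *If $a_0(\cdot,y)$ has limits $a_-\le a_+$, then $\sup_x|a-a_B|\to0$. When the limits exist and $m(y)>0$, the inequality $a_-\le a_+$ is automatic.*
2. *If $a_0(\cdot,y)$ is a bounded nondecreasing function plus a function of $L^1$ norm at most $L$, then $\sup_x|a-a_B|\le Ce^{L/2}\,t^{-1/2}$.*

*Proof.* The bounds for $b$ and $p$ follow from (14). The first bound in (16) follows from $\kappa^{-1}\le u/F\le\kappa$.

Put $h(x,t;x')=(\Gamma/\Gamma_0)(x,t;x',0)$. Duhamel's formula reads
$$
h(x,t;x')=1+\int_0^t\!\int\beta\,V(z,s)\,h(z,s;x')\,dz\,ds ,
$$
where $\beta$ is the normal density in $z$ with mean $x'+(x-x')s/t$ and variance $2s(t-s)/t$. We have
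$$
\int|\beta_x|\,dz=\Big(\frac{s}{\pi t(t-s)}\Big)^{1/2},\qquad|V(z,s)|\le\frac Cs,\qquad h\le\kappa .
$$
Hence $|h_x|\le Ct^{-1/2}$.

Fix $(x,t)$. Let $\mathsf E$ denote the mean over $x'$ with the probability density $\Gamma_0u_0/F$, and put $\omega=(x-x')/2t$. Direct differentiation gives
$$
a_B=\mathsf E\,\omega,\qquad\operatorname{Var}\omega=\frac1{2t}-\partial_xa_B,\qquad a-a_B=\frac{\mathsf E[(\omega-\mathsf E\omega)h]-\mathsf E\,h_x}{\mathsf E\,h}.
$$
Since $\kappa^{-1}\le h\le\kappa$, the second bound in (16) follows.

To prove assertions 1 and 2, suppose that $a_0=\alpha+\gamma+r$, where $\alpha$ is bounded and nondecreasing, $\|\gamma\|_{L^1}\le L$ and $|r|\le\varepsilon$. The law of $\omega$ is at most $e^L$ times the probability law $\mathsf P_1$ with density proportional to $e^{-\Theta}$, where
$$
\Theta'(\omega)=2t\big[\omega-(\alpha+r)(x-2t\omega)\big].
$$
Let $\omega_*$ be the point at which the increasing function $\omega-\alpha(x-2t\omega)$ changes sign. Put
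$$
\zeta=\operatorname{sgn}(\omega-\omega_*)\,(|\omega-\omega_*|-\varepsilon)_+ .
$$
Then $\Theta'\zeta\ge2t\zeta^2$. Integration by parts gives $\mathsf E_1[\Theta'\zeta]=\mathsf E_1\zeta'\le1$. Hence, uniformly in $x$,
$$
\operatorname{Var}\omega\le2\varepsilon^2+2\,\mathsf E\zeta^2\le2\varepsilon^2+e^L/t .
$$
Assertion 2 is the case $\varepsilon=0$. For assertion 1, take $\alpha$ to be the step from $a_-$ to $a_+$; then $\varepsilon$ can be taken arbitrarily small. The last claim in assertion 1 follows from Remark 1. ∎

Thus $a$ can differ appreciably from $a_B$ at large times only inside the shock layers of $a_B$, where $-\partial_xa_B$ is large compared with $1/t$. The decay of $b$ is governed by the smoothness of $\rho_y$.

**Theorem 3.** *Fix a regular solution of finite mass and a value of $y$. Put $S(t)=\sup_x|b(x,y,t)|$.*

1. *If $b(\cdot,y,\cdot)\not\equiv0$, then $\liminf_{t\to\infty}tS(t)>0$.*
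2. *$S(t)=O(1/t)$ if and only if $\rho_y$ has a bounded density.*
3. *$S(t)=o(t^{-1/2})$ if $\rho_y$ has no atoms. Otherwise $\liminf_{t\to\infty}t^{1/2}S(t)>0$.*
4. *If $a_0(\cdot,y)$ is integrable, then $b(\cdot,y,\cdot)\equiv0$.*

*Proof.* We have $|\int g(x/2t)\,b\,dx|\le2tS(t)\|g\|_{L^1}$. So if $\lambda=\liminf tS(t)$ is finite, (8) shows that $\rho_y$ has a density bounded by $2\lambda$. Together with (7), this proves assertion 1 and the necessity in assertion 2.

The function $\ln Z$ is convex and lower semicontinuous in $k$. Therefore $\ln q_k^0+tk^2$ is concave in $k$, and, if $I_y\ne\emptyset$, $q_k^0(x,t)$ attains its maximum over $I_y$ at some $k_*=k_*(x,t)$. By (6),
$$
q^0_k\le(4\pi t)^{-1/2}e^{-t(k-k_*)^2},\qquad 
S(t)\le\frac{\kappa^5}{\sqrt{4\pi t}}\,\sup_{k_*}\int e^{-t(k-k_*)^2}\,|\rho_y|(dk).
$$
The supremum is $O(t^{-1/2})$ when $\rho_y$ has a bounded density. It tends to zero when $\rho_y$ has no atoms.

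Suppose now that $k_0$ is an atom, and let $E_t=\{x:|x-2k_0t|\le\ell\sqrt t\}$. By (6), for a large fixed $\ell$ we have $\int_{E_t}q_{k_0}\,dx\ge\frac12$ for all large $t$. On the other hand, $\int_{E_t}q_k\,dx\to0$ for $k\ne k_0$. Hence
$$
\liminf_{t\to\infty}\Big|\int_{E_t}b\,dx\Big|\ge\tfrac12|\rho_y(\{k_0\})| ,
$$
which completes assertion 3.

Finally, if $a_0(\cdot,y)$ is integrable, then $u_0$ is bounded below by a positive constant. So $I_y$ is empty and $\rho_y=0$. ∎

The localized solution in [4] has a singular field $a$. Assertion 4 shows that, in the present class, a nonzero $b$ is incompatible with a field $a$ that is both regular and localized.

**Example.** The rate in assertion 2 of Theorem 2 cannot be improved. Let $H$ solve the heat equation with $H|_{t=0}=\pi^{-1}\operatorname{sech}x$, and put
$$
\tau=1+B(y)\int_{-\infty}^xH\,dx',\qquad B=1+\tanh y .
$$
Since $\tau_t=\tau_{xx}$, the functions $u=H/\tau$, $v=B'/\tau$ and $V=2\partial_x^2\ln\tau$ solve (2). They give
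$$
a=-\frac{H_x}{H}+\frac{BH}{\tau},\qquad b=\frac{B'H}{\tau^2},\qquad\rho_y=\frac{B'}{1+B}\,\delta_0 .
$$
This solution belongs to the known Hopf–Cole family $a_y=b$ [6]. It is regular, $b$ decays exponentially in every direction of the plane, and $a_0$ is $\tanh x$ plus an integrable function.

Both $H$ and $F$ are heat evolutions of integrable positive functions. Hence $H/F$, evaluated at $x=\zeta\sqrt t$, tends to a positive limit independent of $\zeta$. At the same points,
$$
\tau\to1+\frac{B}{\sqrt{4\pi}}\int_{-\infty}^\zeta e^{-s^2/4}\,ds .
$$
So $\int_0^{\sqrt t}(a-a_B)\,dx$ has a nonzero limit, and $\sup_x|a-a_B|\ge c(y)\,t^{-1/2}$ for large $t$, with $c(y)>0$.

## 7. CONCLUSION

The regular BLP solutions of finite mass are now completely parametrized. A Burgers flow with smooth bounded data admits a nontrivial dressing on the line $y=\mathrm{const}$ only if $I_y\ne\emptyset$, and its dressings are in bijection with the integrable families of signed measures on these intervals. All of them are dissipative. Their field $b$ decays at least like $t^{-1/2}$ and never faster than $1/t$, and both rates occur.

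The classification uses the boundedness of $a$, the finiteness of the mass and the boundary condition $p\to0$ as $y\to-\infty$. It does not cover singular solutions or solutions on a nonzero background of $b$. Inside Burgers shock layers we have proved only the estimates (16).
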